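# A short proof of the long-time instability of Couette flow in Gevrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Masmoudi proved that Couette flow is nonlinearly unstable for the 2D Euler equations, for perturbations that are small in a logarithmically weakened Gevrey-2 norm. We give a short, self-contained proof of a stronger statement. The logarithmic loss is replaced by an arbitrarily slow one, and norm inflation occurs for $\sigma$ horizontal derivatives for every $\sigma>1$, in place of $\sigma=9000$. The proof does not use the nonlinear inviscid damping theorem, nonlinear changes of coordinates, or sharp growth rates.

## 1. Introduction

Perturbations of the Couette flow $(y,0)$ on $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, obey

$$\partial_t\omega+y\partial_x\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_y,\partial_x).\tag{1.1}$$

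For $p=(k,\xi)\in\mathbb Z\times\mathbb R$ we write $\int dp=\sum_k\int d\xi$ and $[p]=|k|+\langle\xi\rangle$, where $\langle\xi\rangle=\sqrt{1+\xi^2}$. The Fourier transform is normalized by $w=\int\hat w(p)e^{i(kx+\xi y)}dp$. The $L^2$ norm is denoted by $\|\cdot\|$, and $\mathcal S_0$ is the space of Schwartz functions on $\mathbb T\times\mathbb R$ with integral zero. Set

$$\|w\|_{\mathcal G^\nu}=\big\|e^{\nu[p]^{1/2}}\hat w\big\|,\qquad \|w\|_{\mathcal G^*}=\big\|e^{\kappa}\hat w\big\|,\qquad \kappa(p)=\frac{(|k|+|\xi|)^{1/2}}{(\log(2+|k|+|\xi|))^{60000}}.$$

### Previous results

Bedrossian and Masmoudi [BM] proved asymptotic stability for data that are small with respect to the Fourier weight $e^{\lambda|p|^s}$, $s>1/2$. Ionescu and Jia [IJ] reached $s=1/2$ in a channel. Lin and Zeng [LZ] showed that damping can fail in $H^s$ for $s<3/2$. The sharpness of the exponent $1/2$ is the following theorem.

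**Theorem A** (Deng–Masmoudi [DM]). *For every sufficiently small $\varepsilon>0$ there are a solution $\omega$ of (1.1) and a time $T>0$ such that*

$$\|\omega(0)\|_{\mathcal G^*}\le\varepsilon,\qquad \int(1+|y|)|\omega(0)|\le\varepsilon,\qquad\int\omega(0)=0,\qquad \|\langle\partial_x\rangle^{9000}\omega(T)\|\ge\frac1\varepsilon .$$

To our knowledge the original proof is the only one. Deng and Zillinger [DZ] treated complete echo chains without a logarithmic restriction, but for a linear model that omits transport by the background wave. For related results on kinetic equations see [B, ZZ].

### The result

**Theorem 1.** *There are absolute constants $a_0,C>0$ with the following property. For every $0<a\le a_0$ there are $\nu>0$ and real functions $\Omega_0,w_0\in\mathcal S_0$ with*

$$|\hat\Omega_0(p)|\le Cae^{-[p]},\qquad\int(1+|y|)|\Omega_0|\le Ca,\qquad\|w_0\|_{\mathcal G^\nu}<\infty,$$

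*such that the solutions $\omega^b$ of (1.1) with data $\Omega_0+bw_0$ satisfy*

$$\limsup_{b\to0^+}\ \sup_{t\ge0}\big\||\partial_x|^\sigma\omega^b(t)\big\|=\infty\qquad\text{for every }\sigma>1.$$

*Theorem 1 implies Theorem A.* Since $\kappa(p)=o([p]^{1/2})$, we have $\|\Omega_0\|_{\mathcal G^*}\le C'a$ with $C'$ absolute, and $\|w_0\|_{\mathcal G^*}<\infty$. Fix $a$ so that $\Omega_0$ satisfies the two smallness conditions with $\varepsilon/2$. Then $\Omega_0+bw_0$ satisfies all three conditions on the data for all small $b$. Theorem 1 with $\sigma=9000$ provides such a $b$ and a time $T$. ∎

The same deduction works for every locally bounded weight $\kappa=o(|p|^{1/2})$. The radius $\nu$ is a constant times $a^2$, so there is no conflict with stability at a fixed Gevrey-2 radius. As in [DM], the conclusion is norm inflation. We do not claim unbounded growth of a single solution.

### What is new in the proof

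The mechanism is the one in [DM]: a small low-frequency wave amplifies a second perturbation through a chain of echoes (see also [VMW, BM]). The proof in [DM] takes the wave from [BM] and works in coordinates adapted to the solution. It localizes the perturbation in both frequency and space, compares forward and backward growth with precise constants, and repeats the echo analysis for the higher harmonics. We replace this by four short arguments.

1. **The wave is constructed from $t=\infty$** (§3), as Caglioti and Maffei [CM] did for the Vlasov–Poisson equation. One contraction suffices. The limiting shear is exactly Couette flow, so no adapted coordinates are needed.
2. **Growth on a time window follows from positivity in Fourier space** (§4). As in [DM, DZ], we show inductively that the resonant mode is comparable to the largest one. We do so pointwise in $\xi$ and with a sign, which makes localization in $y$ unnecessary.
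3. **Backward growth is handled by duality** (§5). By the classical symplectic structure of the Euler equations [A], slow forward growth would force slow backward growth, and together they would contradict §4. So no echo analysis is needed before the window.
4. **Any exponential linear growth gives nonlinear inflation** (§6). We use Grenier's expansion [G] to a fixed order and stop at a record time, which removes the need to know how the higher terms grow. An interpolation argument shows that the growth occurs at frequencies $|k|\gtrsim t$.

Apart from textbook analysis, we use only classical well-posedness (see [MB]): equation (1.1), and its linearization with a source in $\mathcal S_0$, have unique smooth solutions with values in $\mathcal S_0$, globally and in both time directions. The usual proof applies because $(y,0)$ has bounded gradient and $u$ is bounded.

## 2. Preliminaries

Throughout, $t\ge0$ and $\tau=1+t$. Let $p_t=(k,\xi-kt)$ and $e_p=e^{ip_t\cdot(x,y)}$, so that $(\partial_t+y\partial_x)e_p=0$. The *profile* of $w(t)$ is the function $G$ with $w=\int G(t,p)e_p\,dp$. The corresponding velocity has norm $\|v\|=2\pi\|G/|p_t|\|$.

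We have

$$|p_s|\le(1+|s-t|)\,|p_t|,\qquad\text{in particular}\quad |p_t|\le\tau[p].\tag{2.1}$$

For $k\neq0$ we also have

$$|p_t|\ge\frac{\tau}{2[p]},\qquad\text{and}\qquad \tfrac12|k|\tau\le|p_t|\le2|k|\tau\quad\text{if }4[p]\le\tau.\tag{2.2}$$

The first bound follows from $\langle kt\rangle\le\sqrt2\langle\xi\rangle\langle\xi-kt\rangle$.

Write $\{f,g\}=\nabla^\perp f\cdot\nabla g$ and $q\wedge r=q_1r_2-q_2r_1=q_t\wedge r_t$. Then $\{e_q,e_r\}=-(q\wedge r)e_{q+r}$. For the profile $F$ of $\omega$, equation (1.1) becomes $\partial_tF=\frac12Q_t(F,F)$, where $Q_t$ is the symmetric form

$$Q_t(F,G)(p)=\int\Gamma_t(q,r)F(t,r)G(t,q)\,dq,\qquad \Gamma_t(q,r)=(q\wedge r)\Big(\frac1{|r_t|^2}-\frac1{|q_t|^2}\Big),\qquad r=p-q.$$

Since $\big||q_t|-|r_t|\big|\le|p_t|$,

$$|\Gamma_t(q,r)|\le|p_t|\,\frac{|q\wedge r|}{|q_t||r_t|}\Big(\frac1{|q_t|}+\frac1{|r_t|}\Big).\tag{2.3}$$

For divergence-free $u$ we have $u\cdot\nabla\operatorname{curl}u=\operatorname{curl}(u\cdot\nabla u)=\operatorname{curl}\operatorname{div}(u\otimes u)$. We also use the polarized form of this identity.

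Finally we recall the energy inequality. Let $u,\tilde u,v,f\in H^\infty$ be vector fields, with $u,v$ divergence-free and $u$ real. If

$$(\partial_t+y\partial_x)\operatorname{curl}v=-\operatorname{curl}(u\cdot\nabla v+v\cdot\nabla\tilde u+f),$$

then

$$\Big|\frac d{dt}\|v\|\Big|\le\Big(\frac12+\|\nabla\tilde u\|_\infty\Big)\|v\|+\|f\|.\tag{2.4}$$

Indeed, $|\partial_t\log|p_t||\le\frac12$ and $u\cdot\nabla$ is skew-adjoint.

In §§3–4, $C$ and $O(\cdot)$ involve only absolute constants, and $a$ is sufficiently small.

## 3. The background wave

Define

$$\phi_t(p)=\Big(1-\frac1\tau\Big)[p]+\min(\tau,8[p]),\qquad \dot\phi_t(p)=\partial_t\phi_t(p)=\frac{[p]}{\tau^2}+\mathbf 1_{\tau<8[p]}.$$

Both $[p]$ and $\phi_t(p)$ are subadditive in $p$, and $\phi_t$ increases to $\phi_\infty=9[p]$. Our majorant is

$$W_t(p)=|p_t|\,\beta_t(p)\,[p]^{-6}e^{-\phi_t(p)},\qquad \beta_t(p)=\begin{cases}\tau^{-1},&k\ne0,\\ \tau^{-1}\min(1,[p]/\tau),&k=0.\end{cases}$$

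Its limit is $W_\infty(p)=|k|[p]^{-6}e^{-9[p]}$. For $\rho\ge0$ and profiles defined for $0\le t<T\le\infty$, let

$$N_\rho(F)=\sup_{t,p}\ e^{\rho[p]}|F(t,p)|/W_t(p).$$

**Lemma 2.** *We have $W_s\le CW_t$ for $t\le s\le\infty$, and*

$$N_\rho\Big(\int_t^TQ_s(F,G)\,ds\Big)\le CN_\rho(F)N_\rho(G).$$

*Proof.* We first show that, for $s\ge t$,

$$\frac{|p_s|}{1+s}\le C\,\frac{|p_t|}{1+t}\,e^{(\phi_s(p)-\phi_t(p))/2}.\tag{3.1}$$

This is trivial if $k=0$. If $k\neq 0$, split $[t,s]$ at the time $8[p]-1$. Before that time use (2.1) and $\dot\phi\ge1$. After it use the second part of (2.2). This proves (3.1). It gives $W_s\le CW_t$ for $k\ne0$, and for $k=0$ the function $W_t$ is decreasing in $t$.

Next we claim that, for $p=q+r$,

$$|q\wedge r|\Big(\frac1{|q_t|}+\frac1{|r_t|}\Big)\beta_t(q)\beta_t(r)\le C[r]^3\,\frac{\dot\phi_t(p)}\tau .\tag{3.2}$$

Note that $|q\wedge r|=|p\wedge r|\le[p]|r|$. Also $|r|\beta_t(r)/|r_t|\le2[r]^2\tau^{-2}$, by (2.2) if $r_1\ne0$ and by the definition of $\beta_t$ if $r_1=0$. So the term containing $1/|r_t|$ is at most $2[p][r]^2\tau^{-3}$, as required.

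The term containing $1/|q_t|$ is at most $|r_t|\tau^{-2}\le[r]/\tau$. This suffices if $\tau<8[p]$ or $\tau<8[r]$. Otherwise $4[q]\le\tau$, and there are two cases.

- If $q_1\ne0$, then $|q_t|\ge\tau/2$, and the term is at most $2[p][r]\tau^{-3}$.
- If $q_1=0$, then $|q\wedge r|\le|q_t|[r]$ and $\beta_t(q)\le[q]\tau^{-2}\le2[p][r]\tau^{-2}$. The term is at most $2[p][r]^2\tau^{-3}$.

This proves (3.2). By symmetry, $[r]$ may be replaced there by $\min([q],[r])$.

Suppose $N_\rho(F)=N_\rho(G)=1$. We have $\max([q],[r])\ge[p]/2$ and $\int[r]^{-3}dr<\infty$. Hence (2.3), (3.2) and subadditivity give

$$|Q_s(F,G)(p)|\le C\,\frac{|p_s|}{1+s}\,\dot\phi_s(p)\,[p]^{-6}e^{-\phi_s(p)-\rho[p]}.$$

To conclude, insert (3.1) and use

$$\int_t^\infty\dot\phi_se^{-(\phi_s-\phi_t)/2}ds\le\min(2,\phi_\infty-\phi_t)\le16\min(1,[p]/\tau).\qquad∎$$

We prescribe the final profile

$$F_\infty(k,\xi)=-a\,\mathbf 1_{|k|=1}\Phi(\xi),\qquad\Phi(\xi)=\langle\xi\rangle^{-6}e^{-10\langle\xi\rangle}.$$

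The function $\Phi$ is positive and has the same tail as $W_\infty e^{-[p]}$. This will let it dominate all error terms pointwise in §4.

**Proposition 3.** *There is a real solution $\Omega(t)\in\mathcal S_0$ of (1.1), with velocity $U$ and real profile $F$, such that*

$$N_1(F)\le Ca,\qquad N_1(F-F_\infty)\le Ca^2.\tag{3.3}$$

*Along each trajectory of $(y,0)+U$, the coordinate $y$ varies by at most $1$. For all $j\ge0$,*

$$\|\nabla^jU\|+\|\nabla^jU\|_\infty+\|\nabla^j\partial_xU\|_\infty\le C_ja\tau^{j-1},\qquad|\Omega|+\tau^{-1}|\nabla\Omega|\le C_ja\langle y\rangle^{-j}.\tag{3.4}$$

*Proof.* Since $W_\infty\le CW_t$, we have $N_1(F_\infty)\le Ca$. By Lemma 2, the map

$$F\mapsto F_\infty-\frac12\int_t^\infty Q_s(F,F)\,ds$$

is a contraction on a ball of radius $O(a)$. Its fixed point satisfies (3.3). The map preserves real even profiles, so $F$ and $\Omega$ are both real.

From (3.3) we get $|F|/|p_t|\le Ca\tau^{-1}e^{-[p]}$. With (2.1), this gives the bounds on $U$. With (2.2), it gives $\|U^y\|_\infty\le Ca\tau^{-2}$, which proves the claim about trajectories.

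By dominated convergence, $\Omega(t)-\int F_\infty e_p\,dp\to0$ uniformly as $t\to\infty$. Since $\Phi$ is a Schwartz function, $|\int F_\infty e_p\,dp|\le C_ja\langle y\rangle^{-j}$. As $\Omega$ is constant along trajectories, $|\Omega|\le C_ja\langle y\rangle^{-j}$ for all $j$.

Now use the inequality $|\nabla f|^2\le C\sup|f|\,(\sup|f|+\sup|\nabla^2f|)$ on unit discs. It gives the bound on $\nabla\Omega$ and, by iteration, rapid decay of all derivatives. Finally, $\int\Omega=0$ because $U\in L^2$. ∎

We take $\Omega_0=\Omega(0)$, which satisfies the bounds in Theorem 1. Let $D_t=\partial_t+y\partial_x+U\cdot\nabla$. The linearization of (1.1) at $\Omega$ is

$$D_tw+v\cdot\nabla\Omega=0,\qquad v=\nabla^\perp\psi,\qquad\Delta\psi=w.\tag{3.5}$$

For the profile $G$ of $w$ it reads $\partial_tG=Q_t(F,G)$. We allow complex solutions of (3.5). We may assume $\|\nabla U\|_\infty\le\frac12$, so that (2.4) applies to (3.5) with growth rate at most $1$.

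## 4. Growth on a time window

Fix the absolute constants $c_0=\int_0^1\Phi(\zeta)e^{-13\zeta}d\zeta$ and $K=12/c_0$. Put $L=K/a$, and assume $L\ge64$. For an integer $n$, large depending on $a$, set

$$\eta=Ln^2,\qquad p^0=(n+1,\eta),\qquad t_m=\frac{\eta}{m+\frac12},\qquad n'=\Big\lfloor\frac n{12L}\Big\rfloor,\qquad T_0=t_n,\qquad T_1=t_{n-n'}.$$

Then $Ln/2\le T_0\le Ln$ and $T_1\le2Ln$. The window $[T_0,T_1]$ is the union of the intervals $I_m=[t_m,t_{m-1}]$ with $n-n'<m\le n$. Each has length at most $2L$, so $T_1-T_0\le n/6$.

**Proposition 4.** *For large $n$, the solution of (3.5) with $w=\{e_{p^0},\Omega\}$ at time $T_0$ satisfies $\|v(T_1)\|\ge e^{n/(12L)}$.*

*Proof.* At $t=T_0$, with $r=p-p^0$, the profile of $w$ satisfies

$$G(t,p)=-(p^0\wedge r)F(t,r),\qquad |G(t,p)|\le|p_t||r_t||F(t,r)|\le C\tau|p_t|e^{-\phi_t(r)-[r]}.\tag{4.1}$$

Let $J=[\eta-n,\eta+n]$ and $B=\{k:|k-n|\le n/2\}\times J$. We first study the truncated problem

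$$\partial_t\tilde G(t,p)=\int_B\mathcal K_t(p,q)\tilde G(t,q)\,dq\quad(p\in B),\qquad\tilde G(T_0)=G(T_0)|_B,$$

where $\mathcal K_t(p,q)=\Gamma_t(q,p-q)F(t,p-q)$. Its kernel and its data are real.

**Step 1: the kernel.** Let $t\in I_m$ and $p,q\in B$. Write $q=(k,\xi)$ and $r=p-q=(l,\zeta)$. Put

$$M(r)=\langle l\rangle^{-2}e^{-|l|}\Phi(\zeta),\qquad\Theta(l)=\mathbf 1_{l=-1}-\mathbf 1_{l=1}.$$

Then $M*M\le CM$.

We have $|l|\le n$ and $|\zeta|\le2n$, so $8[r]\le\tau$ and $\phi_t(r)\ge9[r]-1$. Thus (3.3) gives

$$|F(t,r)-F_\infty(r)|\le Ca^2\,\frac{|r_t|}\tau\,e^{-10|l|}\Phi(\zeta),\qquad\text{where }\ \frac{|r_t|}{\tau}\le|l|+1.\tag{4.2}$$

Also $-q\wedge r=\xi l-k\zeta=\eta l+O(n^2)=\eta(l+O(a))$. Therefore

$$-(q\wedge r)F(t,r)=a\eta\big(\Theta(l)\Phi(\zeta)+O(a)M(r)\big).\tag{4.3}$$

The kernel $\mathcal K_t$ is (4.3) multiplied by $|q_t|^{-2}-|r_t|^{-2}$. The two denominators are estimated as follows.

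- If $k\ne m$, then $|q_t|\ge t/2-n\ge t/4$, because $|\eta/t-m|\le\frac12$. So $a\eta/|q_t|^2\le Ca/L$.
- If $k=m$, then $a\eta/|q_t|^2\le C\langle t-\eta/m\rangle^{-2}$, because $a\eta=Kn^2$ and $|\xi-\eta|\le2m$.
- If $l\ne0$, then $|r_t|\ge t/2$. So $a\eta/|r_t|^2\le Ca/L$.
- If $l=0$, then (4.2) gives directly $|(q\wedge r)F(t,r)|/|r_t|^2\le Ca^2|k|\tau^{-1}\Phi(\zeta)\le(Ca/L)M(r)$.

Define the main part of the kernel and a scalar majorant by

$$\mathcal K^0_t(p,q)=\mathbf 1_{k=m}\frac{a\eta}{|q_t|^2}\Theta(l)\Phi(\zeta),\qquad\gamma(t)=C\langle t-\eta/m\rangle^{-2}+\frac CL .$$

We have shown that

$$|\mathcal K^0_t|\le\gamma(t)M(r),\qquad|\mathcal K_t-\mathcal K_t^0|\le a\gamma(t)M(r),\qquad\int_{I_m}\gamma\le C.\tag{4.4}$$

**Step 2: one echo.** The operator $\mathcal K^0_t$ reads only the mode $m$ and writes only to the modes $m\pm1$. So $\mathcal K_t^0\mathcal K_s^0=0$ for $s,t\in I_m$, and its propagator across $I_m$ is exactly $\mathrm{Id}+\int_{I_m}\mathcal K_t^0\,dt$.

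Compare the Duhamel series of $\mathcal K$ and $\mathcal K^0$ term by term, using (4.4) and $M*M\le CM$. The two propagators differ by an operator whose kernel is bounded by

$$\sum_{j\ge1}\frac{C^j}{j!}\big((1+a)^j-1\big)M(r)\le CaM(r).$$

Write $g=\tilde G(t_m)$ and $g^+=\tilde G(t_{m-1})$, and let $\mathcal Ph(\xi)=\int_J\Phi(\xi-\xi')h(\xi')\,d\xi'$. Then, pointwise on $B$,

$$g^+(k,\cdot)=g(k,\cdot)+\Theta(k-m)\,\mathcal P\big(\mu\,g(m,\cdot)\big)+O(a)\,\mathcal P\Big(\max_{k'}|g(k',\cdot)|\Big),\tag{4.5}$$

where

$$\mu(\xi)=\int_{I_m}\frac{Kn^2\,dt}{m^2+(\xi-mt)^2}\ge K .$$

The lower bound holds because $m\le n$ and $I_m\supset[\xi/m-1,\xi/m+1]$.

**Step 3: positivity.** Say that a function $h:J\to(0,\infty)$ *controls $g$ at mode $m$* if $\log h$ is $13$-Lipschitz and

$$g(m,\cdot)\ge h,\qquad|g(k,\cdot)|\le3h\quad\text{for all }k.$$

Suppose this holds, and define $h^+=\frac12\mathcal P(\mu\,g(m,\cdot))$. Since $\log\Phi$ is $13$-Lipschitz, so is $\log h^+$. The Lipschitz bound on $\log h$ gives $\mathcal Ph\ge c_0h$. Hence

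$$h^+\ge\tfrac K2\mathcal Ph\ge6h .$$

By (4.5), for small $a$,

$$|g^+(k,\cdot)-2\Theta(k-m)h^+|\le3h+Ca\,\mathcal Ph\le h^+ .$$

So $h^+$ controls $g^+$ at mode $m-1$.

By (4.1) and (4.3), the function $\frac12a\eta\,\Phi(\cdot-\eta)$ controls $\tilde G(T_0)$ at mode $n$. By induction,

$$\tilde G(T_1,n-n',\xi)\ge\tfrac12Kn^2\,6^{n'}\Phi(\xi-\eta)\qquad(\xi\in J).$$

Extend $\tilde G$ by zero outside $B$, and let $\tilde v$ be the corresponding velocity. At the frequencies just considered we have $|p_{T_1}|\le CLn$. Therefore $\|\tilde v(T_1)\|\ge2e^{n/(12L)}$ for large $n$.

**Step 4: removing the truncation.** By (4.4) and the Duhamel series, on $[T_0,T_1]$ we have

$$|\tilde G(t,q)|\le C\eta\,e^{Cn'}M(q-p^0)\le C\eta\,e^{n/12}e^{-[q-p^0]},$$

since $L\geq C$ for small $a$. For $q\in B$ we have $|q_t|\ge1$. So for every $p$, (2.3) and (3.3) give

$$|\mathcal K_t(p,q)|\le|p_t|\,(1+|r_t|^{-1})\,|F(t,r)|\le C|p_t|[r]^{-5}e^{-[r]}.$$

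Hence the residual $E=\partial_t\tilde G-Q_t(F,\tilde G)$, which vanishes on $B$, satisfies

$$|E(t,p)|/|p_t|\le C\eta\,e^{n/12}e^{-[p-p^0]}\,\mathbf 1_{p\notin B}.$$

By (4.1), the initial discrepancy $G(T_0)-\tilde G(T_0)$ satisfies the same bound. Outside $B$ we have $[p-p^0]\ge n/2$, so the right side has $L^2$ norm at most $C\eta\,e^{n/12-n/3}$. The energy inequality (2.4) now gives

$$\|v(T_1)-\tilde v(T_1)\|\le Cn\eta\,e^{n/6+n/12-n/3}\longrightarrow0.\qquad∎$$

## 5. A growing solution with Gevrey data at time zero

From now on $a$ is fixed, constants may depend on $a$, and $\nu=(10L)^{-2}$.

**Proposition 5.** *There is a real $w_0\in\mathcal S_0$ with $\|w_0\|_{\mathcal G^\nu}<\infty$ such that the solution of (3.5) with $w(0)=w_0$ satisfies $\sup_{t\ge0}e^{-\nu t}\|v(t)\|=\infty$.*

*Proof.* Suppose not. Taking real and imaginary parts, the supremum is then finite for all complex data in $\mathcal S_0\cap\mathcal G^\nu$. This is a Fréchet space with the norms

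$$\|w\|_{(j)}=\|w\|_{\mathcal G^\nu}+\|\langle y\rangle^jw\|,\qquad j\ge2.$$

Each map $w(0)\mapsto v(t)\in L^2$ is continuous, by (2.4) and the bound $\|v\|\le C\|\langle y\rangle^2w\|$ on $\mathcal S_0$. By the Banach–Steinhaus theorem, there are $j$ and $C$ such that all these solutions satisfy

$$\|v(t)\|\le Ce^{\nu t}\|w(0)\|_{(j)}\qquad(t\ge0).\tag{5.1}$$

Let $w$ now be the solution from Proposition 4. We will show that

$$\|w(0)\|_{(j)}\le Ce^{6\nu Ln},\tag{5.2}$$

with $C$ independent of $n$. Then (5.1) gives $\|v(T_1)\|\le Ce^{8\nu Ln}$. Since $8\nu L=\frac{2}{25L}<\frac1{12L}$, this contradicts Proposition 4 for large $n$.

**Step 1: duality.** Solve the transport equation $D_t\chi=\psi$ with $\chi=-e_{p^0}$ at time $T_0$. On bounded time intervals, $\chi$ and its spatial derivatives are bounded. The background flow preserves area and $D_t\Omega=0$, so

$$D_t\{\Omega,\chi\}=\{\Omega,\psi\}=D_tw.$$

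Thus $w=\{\Omega,\chi\}$ at all times. For any other solution $w'=\Delta\psi'$ of (3.5) in $\mathcal S_0$, integration by parts gives

$$\frac d{dt}\int\chi w'=\int\psi w'+\int\chi\{\Omega,\psi'\}=\int\psi w'-\int\psi'w=0 .$$

Given $p$, choose $w'=\{\Omega,e_{-p}\}$ at time $0$. Then

$$(2\pi)^2\hat w(0,p)=\int\{\Omega,\chi\}e_{-p}\Big|_{t=0}=-\int\chi w'\Big|_{t=0}=\int e_{p^0}w'\Big|_{t=T_0}.$$

Integrating (3.5) along trajectories, we obtain

$$|\hat w(0,p)|\le\|w'(T_0)\|_{L^1}\le\|w'(0)\|_{L^1}+\int_0^{T_0}\|v'\|\,\|\nabla\Omega\|\,dt .$$

By (3.3), (3.4) and the subadditivity of $[\,\cdot\,]^{1/2}$, we have $\|w'(0)\|_{(j)}\le C[p]e^{\nu[p]^{1/2}}$. Applying (5.1) to $w'$ gives

$$|\hat w(0,p)|\le Cn^2[p]\,e^{\nu Ln+\nu[p]^{1/2}}.\tag{5.3}$$

**Step 2: high frequencies.** Consider the equation $G=G(T_0)-\int_t^{T_0}Q_s(F,G)\,ds$ on $[0,T_0]$. By (4.1), subadditivity, $\beta_t\ge\tau^{-2}$ and $W_{T_0}\le CW_t$, the constant function $G(T_0)$ has

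$$N_{1/2}(G(T_0))\le Cn^3e^{10[p^0]}\le Ce^{11\eta}.$$

By Lemma 2 and (3.3), the equation is solved by contraction in the norm $N_{1/2}$. The solution is the profile of $w$, since (2.4) gives uniqueness. Hence

$$|\hat w(0,p)|\le Ce^{11\eta-[p]/2}.$$

For $[p]\ge44\eta$ this is at most $Ce^{-[p]/4}$. For $[p]\le44\eta$ we use (5.3) and $[p]^{1/2}\le Ln$. Together,

$$\|w(0)\|_{\mathcal G^\nu}\le Cn^6e^{3\nu Ln}\le Ce^{4\nu Ln}.$$

**Step 3: the spatial weight.** By (4.1) and (2.4), $\|v(t)\|\le Cne^{Ln}$ on $[0,T_0]$. Integrate $D_tw=-v\cdot\nabla\Omega$ backward from $T_0$ along trajectories, on which $\langle y\rangle$ changes by a bounded factor. With (3.4) this gives $\|\langle y\rangle^{j/\nu}w(0)\|\le Ce^{2Ln}$. By Hölder's inequality,

$$\|\langle y\rangle^jw(0)\|\le\|w(0)\|^{1-\nu}\,\|\langle y\rangle^{j/\nu}w(0)\|^\nu\le Ce^{6\nu Ln}.$$

This proves (5.2). ∎

## 6. Proof of Theorem 1

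Let $w_0$ be given by Proposition 5. Fix $\sigma>1$, a number $\alpha$ with $2<\alpha<\sigma+1$, and an integer $N\ge1/\nu$. For $1\le j\le N$ define $w_j$, with velocity $v_j$, by

$$D_tw_j+v_j\cdot\nabla\Omega=-S_j,\qquad S_j=\sum_{0<i<j}v_i\cdot\nabla w_{j-i},\tag{6.1}$$

with $w_1(0)=w_0$ and $w_j(0)=0$ for $j\ge2$. These are the formal Taylor coefficients of $\omega^b$ in $b$.

By Proposition 5, the continuous function

$$t\longmapsto\max_{j\le N}\ e^{-\nu t}\big(\tau^\alpha\|v_j(t)\|\big)^{1/j}$$

is unbounded. So there are arbitrarily large *record times* $T$, at which its value $A\ge1$ equals its maximum over $[0,T]$. Fix such a $T$, and set

$$R(t)=Ae^{\nu t},\qquad Y_j(t)=\tau^{-\alpha}R(t)^j .$$

Then

$$\|v_j\|\le Y_j\ \text{ on }[0,T]\text{ for all }j\le N,\qquad\|v_{j_*}(T)\|=Y_{j_*}(T)\ \text{ for some }j_*\le N.\tag{6.2}$$

Below, constants may depend on all the fixed data, but not on $T$ or $A$. The symbol $o(1)$ refers to $T\to\infty$.

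For $s\le t$ we have $1\le\tau/(1+s)\le1+t-s$. Hence, for any fixed real $m$ and $m'$,

$$\int_0^t(1+t-s)^{m'}e^{\nu(t-s)/2}(1+s)^mY_j(s)\,ds\le C\tau^mY_j(t),\qquad\tau^me^{\nu t/2}\le CY_j(t).\tag{6.3}$$

### Step 1: each derivative costs a factor $\tau$

We claim that, on $[0,T]$, for all $j\le N$ and $d\ge0$,

$$\|\nabla^dv_j\|\le C_d\tau^dY_j,\qquad\|\nabla^dv_j\|_\infty\le C_d\tau^{d+1}Y_j.\tag{6.4}$$

The second family of bounds follows from the first, by $\|f\|_\infty^2\le C\|f\|\|f\|_{H^2}$. We prove the first by induction on $j$ and, for fixed $j$, on $d$. The case $d=0$ is (6.2). Since $Y_iY_{j-i}=\tau^{-\alpha}Y_j$, the bounds for indices below $j$ give

$$\|\nabla^dS_j\|\le C_d\tau^{d+3-\alpha}Y_j\qquad\text{for all }d.\tag{6.5}$$

Assume the first bound for $v_j$ up to order $d$. Let $Z_i=\|\partial_x^{d-i}\partial_y^iw_j\|$ for $0\le i\le d$, and let $Z_{-1}=0$. Differentiate (6.1) and use (3.4). The terms that arise are of three kinds.

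- The derivatives of $S_j$ and of $v_j\cdot\nabla\Omega$ have norm at most $C\tau^{d+1}Y_j$.
- A commutator term with $m\ge2$ derivatives on $U$ has norm at most $C\tau^{m-1}\|\nabla^{d-m+1}w_j\|\le C\tau^{d+1}Y_j$.
- In the remaining commutator terms, the coefficient is a multiple of $\partial_xU$ or $\partial_yU^y=-\partial_xU^x$, both $O(1/\tau)$, or of $1+\partial_yU^x$. The term with $1+\partial_yU^x$ replaces one $\partial_y$ by $\partial_x$.

Therefore

$$Z_i'\le2d\,Z_{i-1}+C\tau^{-1}\sum_{i'}Z_{i'}+C\tau^{d+1}Y_j .$$

Let $Z=\sum_i\delta^iZ_i$ with $\delta=\nu/(4d+4)$. Then

$$Z'\le(\nu/2+C/\tau)Z+C\tau^{d+1}Y_j.$$

Gronwall's inequality and (6.3) give $Z\le C\tau^{d+1}Y_j$. Since $\|\nabla^{d+1}v_j\|\le CZ$, this completes the induction.

### Step 2: the record term has large horizontal frequency

In this step we drop the index $j_*$ from $w$, $v$, $S$ and $Y$. We show that there are constants $c,c_1>0$ and, for large $T$, a time $t_*\in[T/2,T]$ such that

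$$\|Pv(t_*)\|\ge c\,Y(t_*),\tag{6.6}$$

where $P$ is the projection onto the frequencies $|k|>c_1t_*$.

Equation (6.1) can be written as

$$(\partial_t+y\partial_x)w=-\operatorname{curl}\operatorname{div}\Sigma,\qquad\Sigma=U\otimes v+v\otimes U+\sum_{0<i<j_*}v_i\otimes v_{j_*-i}.$$

By (3.4), (6.4) and $\alpha>2$, we have $\|\Sigma\|\le CY/\tau$. The profile $G$ of $w$ satisfies $|\partial_sG(s,p)|\le|p_s|^2|\hat\Sigma(s,p_s)|$.

Split $v=v^{\rm free}+\nabla^\perp\tilde\psi$, where $\operatorname{curl}v^{\rm free}$ has the constant profile $G(0)$ and

$$\tilde\psi(t)=-\int\frac{G(t,p)-G(0,p)}{|p_t|^2}\,e_p\,dp .$$

By (2.1) and (6.3),

$$\|v^{\rm free}(t)\|\le C\tau,\qquad\|\tilde\psi(t)\|\le\int_0^t(1+t-s)^2\|\Sigma(s)\|\,ds\le C\,\frac{Y(t)}\tau .\tag{6.7}$$

Let $\theta$ be the maximum of $\|v^y\|/Y$ over $[T/2,T]$, attained at $t_*$. By (3.4), $|\partial_x\Omega|\le C$ and $|\partial_y\Omega|\le C\tau$. So (6.1), (6.3) and (6.5) give

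$$\|w(T)\|\le C+C\int_0^T\big(\tau\|v^y\|+\|v\|+\|S\|\big)\,dt\le C(\theta+o(1))\,TY(T).$$

On $[0,T/2]$ we used $\|v^y\|\le Y$ and $Y(T/2)=o(Y(T))$. At time $T$, integration by parts and (6.7) now give

$$Y^2=\|v\|^2=\int v\cdot v^{\rm free}-\int w\tilde\psi\le C(\theta+o(1))\,Y^2 .$$

Hence $\theta\ge2c$ for some constant $c>0$ and all large $T$. On the other hand, (6.7) gives

$$\|(1-P)v^y(t_*)\|\le\|v^{\rm free}(t_*)\|+c_1t_*\|\tilde\psi(t_*)\|\le(Cc_1+o(1))\,Y(t_*).$$

Choosing $c_1$ small proves (6.6).

### Step 3: the exact solution

For $z\in[\frac12,1]$, set

$$b=\frac z{R(t_*)},\qquad u^{\rm app}=U+\sum_{j=1}^Nb^jv_j .$$

Then $Pu^{\rm app}(t_*)$ is an $L^2$-valued polynomial in $z$ of degree at most $N$. By (6.6), its coefficient of $z^{j_*}$ has norm at least $c(1+t_*)^{-\alpha}$. By Lagrange interpolation, each coefficient is bounded by $C_N$ times the maximum of the norm of the polynomial on $[\frac12,1]$. So we can fix $z$ with

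$$\|Pu^{\rm app}(t_*)\|\ge c'\,t_*^{-\alpha}.\tag{6.8}$$

By (6.1), the vorticity $\operatorname{curl}u^{\rm app}$ solves (1.1) up to the error $\operatorname{curl}f$, where

$$f=\sum_{\substack{i,j\le N\\ i+j>N}}b^{i+j}\,v_i\cdot\nabla v_j .$$

For $t\le t_*$ we have $bR(t)\le e^{-\nu(t_*-t)}$. So (6.4) gives

$$\|f(t)\|\le C\tau^{2-2\alpha}e^{-(N+1)\nu(t_*-t)},\qquad\|\nabla u^{\rm app}(t)\|_\infty\le\tfrac12+Ce^{-\nu(t_*-t)}.$$

Let $u^b$ be the velocity of the exact solution $\omega^b$. The difference $u^b-u^{\rm app}$ vanishes at $t=0$. It satisfies (2.4) with $u=u^b$ and $\tilde u=u^{\rm app}$. Since $N\nu\ge1$ and $\alpha>2$,

$$\|(u^b-u^{\rm app})(t_*)\|\le C\int_0^{t_*}e^{t_*-t}\,\tau^{2-2\alpha}e^{-(N+1)\nu(t_*-t)}\,dt\le Ct_*^{2-2\alpha}=o(t_*^{-\alpha}).$$

With (6.8), this gives $\|Pu^b(t_*)\|\ge\frac12c't_*^{-\alpha}$ for large $T$. Finally, $|\hat\omega^b|\ge|k||\hat u^b|$, so

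$$\big\||\partial_x|^\sigma\omega^b(t_*)\big\|\ge(c_1t_*)^{\sigma+1}\|Pu^b(t_*)\|\ge c''\,t_*^{\sigma+1-\alpha}.$$

Let $T\to\infty$ through record times. Then $0<b\le e^{-\nu T/2}\to0$, and the right side tends to infinity because $\alpha<\sigma+1$. This proves Theorem 1, and with it Theorem A. ∎
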